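# A short proof of the threshold for transition fronts in mixed ignition–monostable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham, Lim, Ma and Weber studied an ignition reaction with front speed $c$, perturbed on a bounded interval. They proved that a transition front exists if $\lambda<c^2$ and that none exists if $\lambda>c^2$, where $\lambda$ is the top of the spectrum of the linearization at zero. We give a short proof of their two theorems, including the bump-like bound and the uniqueness statement. Non-existence follows from one ordinary differential inequality and a comparison with the unperturbed front. Existence follows from one explicit pair of barriers.

## 1. Introduction

### The setting

Consider
$$
u_t=u_{xx}+f(x,u),\qquad (t,x)\in\mathbb R^2, \tag{1}
$$
under the hypotheses of [GLMW] on $f:\mathbb R\times[0,1]\to\mathbb R$.

* **(F1)** $f\ge0$ is Lipschitz with constant $\gamma$, and $f(x,0)=f(x,1)=0$.
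* **(F2)** There is $L>0$ with $f(x,u)=f_0(u)$ for $|x|\ge L$. For some $\theta_0,\theta_1\in(0,1)$, the function $f_0$ vanishes on $[0,\theta_0]\cup\{1\}$, is positive on $(\theta_0,1)$, and is non-increasing on $[1-\theta_1,1]$.
* **(F3)** The derivative $a(x)=f_u(x,0)\ge0$ exists, and for each $\varepsilon>0$ there is $\zeta(\varepsilon)\in(0,\theta_0)$ such that
$$(1-\varepsilon)a(x)u\le f(x,u)\le (a(x)+\varepsilon)u\qquad\text{for } x\in\mathbb R,\ 0\le u\le\zeta(\varepsilon).$$

Let $c>0$ and $U$ be the speed and profile of the traveling front of $f_0$:
$$
U''+cU'+f_0(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .
$$
Let $\lambda\ge0$ be the supremum of the spectrum of $\partial_{xx}+a$ on $L^2(\mathbb R)$. If $\lambda>0$, let $\psi$ be the corresponding positive eigenfunction with $\max\psi=1$.

An entire solution $0<u<1$ of (1) is a *transition front* if $u(t,-\infty)=1$ and $u(t,+\infty)=0$ for every $t$, and
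$$
\sup_t\ \operatorname{diam}\{x:\mu\le u(t,x)\le1-\mu\}<\infty\qquad\text{for every }\mu\in(0,\tfrac12).
$$
Put $X(t)=\sup\{x:u(t,x)=\frac12\}$. The front has *global mean speed* $c$ if $\frac{X(t)-X(s)}{t-s}\to c$ as $t-s\to\infty$. An entire solution is *bump-like* if $u(t,x)\le C_te^{-k|x|}$ on $\mathbb R^2$ for some $k>0$ and some constants $C_t$.

**Theorem 1** ([GLMW, Theorem 1.1]). *Assume (F1)–(F3) and $\lambda>c^2$.*

*(i) Every entire solution with $0<u<1$ and $\inf_{\mathbb R^2}u=0$ is bump-like. In particular, (1) has no transition front.*

*(ii) Suppose that $f(x,u)=a(x)u$ for $u\in[0,\zeta]$, for some $\zeta\in(0,\theta_0)$; this implies (F3). Then there is a bump-like solution equal to $\zeta e^{\lambda t}\psi(x)$ for $t\le0$. Up to a time shift, it is the only entire solution with $0<u<1$ and $\inf_{\mathbb R^2}u=0$.*

**Theorem 2** ([GLMW, Theorem 1.2]). *Assume (F1)–(F3) and $\lambda<c^2$. Then (1) has a transition front that is strictly increasing in time and has global mean speed $c$. In fact, $\sup_t|X(t)-ct|<\infty$.*

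### Previous work

Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ] found a threshold of this kind for KPP reactions. Graham, Lim, Ma and Weber [GLMW] adapted their method to prove Theorems 1 and 2, and theirs is the only earlier proof I know. Van Vleck and Zhang [VZ] treat a lattice version of the KPP problem. All three papers use Harnack inequalities and long-time heat kernel estimates.

### What is new

The theorems are those of [GLMW], and as there, the case $\lambda=c^2$ is not treated. The contribution is a simpler proof.

| Step | In [GLMW] | Here |
|---|---|---|
| Decay as $t\to-\infty$ | Dirichlet eigenfunctions of a perturbed operator, the Harnack inequality, and a heat kernel bound with optimized travel time (Lemmas 2.1, 2.2) | A differential inequality for $\int u\psi\,dx$ |
| Decay in $x$ | The front of a perturbed reaction and continuity of its speed (Lemma 2.3) | A comparison using $U$ itself |
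| Uniqueness | A result of Húska and Poláčik [HP], and a uniform estimate to check its hypotheses | One application of the spectral gap |
| Barriers | Three different corrected fronts, each with its own constants and case analysis (Lemmas 3.1, 3.2) | The pair $U(x-ct\mp\arctan t)\pm e^{\sigma t}\psi(x)$, checked together |

Two observations drive the proof.

First, both theorems come from choosing a rate $\sigma$ strictly between $\lambda$ and $c\sqrt\lambda$. The associated speed $\sigma/\sqrt\lambda$ is larger than $c$ in Theorem 1 and smaller than $c$ in Theorem 2.

Second, the barriers only need to work for large $|t|$. The upper barrier increases in time, so the bounded time interval on which it may fail can be skipped.

The method also gives every spatial decay rate $k<\sqrt\lambda$ in Theorem 1(i), where [GLMW, Lemma 2.3] gives $k=c$.

Several ideas are borrowed. Testing against an eigenfunction is Kaplan's method from blow-up theory [K]. A weighted mass of ancient solutions also appears in recent work on KPP front speeds [LXZZ]. Barriers made of a shifted front and a correction go back to Fife and McLeod [FM]. Improving a bound that grows in $|x|$ by a comparison started at time $s\to-\infty$ is the strategy of [NRRZ]. From [GLMW] I take the eigenfunction correction, used there for $t\le0$ only, and the construction and use of a time-monotone limit solution. No result of these papers is assumed.

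## 2. Preliminaries

Extend $f$ and $f_0$ by zero for $u\notin[0,1]$. Then $f_0$ is non-increasing on $[1-\theta_1,\infty)$. By (F3), $a$ is the uniform limit of $f(\cdot,u)/u$ as $u\downarrow0$. So $a$ is continuous, $0\le a\le\gamma$, and $a=0$ for $|x|\ge L$. The letter $C$ denotes positive constants independent of $t$ and $x$.

We use only the following classical facts.

1. **Parabolic theory** [F]. The Cauchy problem for (1) is well posed for bounded continuous data. The comparison principle holds for bounded sub- and supersolutions on a line or half-line, and so does the strong maximum principle. Interior estimates give local compactness of solutions with values in $[0,1]$, and bounds on $u_t,u_x,u_{xx}$ for entire ones.

2. **The front** [AW, BNS]. We have $0<U<1$ and $U'<0$. Since $U''+cU'=0$ where $U\le\theta_0$, also $U(z)\le Ce^{-cz}$.

3. **The ground state** [RS, Chapter XIII]. Let $b\ge0$ be continuous, not identically zero, and zero for $|x|\ge L$. The top of the spectrum of $\partial_{xx}+b$ is a simple isolated eigenvalue $\kappa^2\in(0,\max b]$, where $\kappa>0$. It has a positive eigenfunction $\psi$ with $\max\psi=1$. On each half-line $\pm x\ge L$, $\psi$ is a multiple of $e^{-\kappa|x|}$, so
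$$
C^{-1}e^{-\kappa|x|}\le\psi(x)\le Ce^{-\kappa|x|}. \tag{2}
$$

Write $Nw=w_t-w_{xx}-f_0(w)$ and, for $h\neq0$,
$$
D(z,h)=\frac{f_0(U(z)+h)-f_0(U(z))}{h}.
$$
If $w=U(z)+h(t,x)$ with $z=x-\xi(t)$, the equation for $U$ gives
$$
Nw=(\xi'-c)\,|U'(z)|+h_t-h_{xx}-D(z,h)\,h. \tag{3}
$$

**Lemma 3.** *For every $\eta>0$ there are $R,K>0$ with the following properties.*

*(a) If $z\le-R$, then $D(z,h)\le\eta$ for all $h\ne0$, and $D(z,h)\le0$ for $h>0$.*

*(b) If $z\ge-R$ and $0<|h|\le\theta_0/2$, then $D(z,h)\le K|U'(z)|$.*

*Proof.* Choose $R$ with $U(R)\le\theta_0/2$ and $1-U(-R)\le\frac{\theta_1}2\min\{1,\eta/\gamma\}$.

(a) If $h\ge-\theta_1/2$, then $U(z)$ and $U(z)+h$ lie in $[1-\theta_1,\infty)$, so $D\le0$. If $h<-\theta_1/2$, then $D\le f_0(U)/|h|\le 2\gamma(1-U)/\theta_1\le\eta$.

(b) If $z\ge R$, then $D=0$. If $|z|\le R$, then $D\le\gamma\le K|U'(z)|$ with $K=\gamma/\min_{[-R,R]}|U'|$. ∎

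## 3. Proof of Theorem 1

Here $\kappa=\sqrt\lambda>c$. Fix any $\sigma$ with
$$c\kappa<\sigma<\kappa^2 .$$
Let $0<u<1$ be an entire solution with $\inf u=0$, and let $G_\tau$ be the heat kernel. Since $0\le f(x,u)\le\gamma u$,
$$
G_\tau*u(t,\cdot)\le u(t+\tau,\cdot)\le e^{\gamma\tau}\,G_\tau*u(t,\cdot)\qquad(\tau>0). \tag{4}
$$

### Step 1. The weighted mass

Let $m(t)=\int u(t,x)\psi(x)\,dx>0$. Two integrations by parts give
$$
m'=\lambda m+\int\big(f(x,u)-a(x)u\big)\psi\,dx. \tag{5}
$$
In particular $m'\ge-\gamma m$, so $m(t-1)\le e^\gamma m(t)$. By (2), $G_1(x-y)\le Ce^{-\kappa|x-y|}\le Ce^{\kappa|x|}\psi(y)$. The upper bound in (4) therefore yields
$$
u(t,x)\le Ce^{\kappa|x|}\,m(t). \tag{6}
$$

Put $\varepsilon=(\lambda-\sigma)/\gamma$. By (6), there is $m_0>0$ such that $m(t)\le m_0$ implies $u(t,\cdot)\le\zeta(\varepsilon)$ on $[-L,L]$. At such times $f(x,u)-au\ge-\varepsilon\gamma u$ for all $x$. This holds by (F3) on $[-L,L]$, and because $a=0$ elsewhere. Thus (5) gives
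$$
m'(t)\ge\sigma m(t)\qquad\text{whenever } m(t)\le m_0. \tag{7}
$$

We claim that $m(t_0)<m_0$ for some $t_0$. Suppose not, and choose $\ell$ with $\int_{|x|>\ell}\psi\le m_0/2$. Then $\int_{-\ell}^{\ell}u(t,x)\,dx\ge m_0/2$ for all $t$. By (4), $u(t,0)\ge\alpha:=m_0G_1(\ell)/2$ for all $t$. Comparison on each half-line $\pm x\ge0$ gives
$$
u(t,x)\ge2\alpha\int_{|x|+1}^\infty G_{t-s}(y)\,dy\qquad(t>s),
$$
because the right side solves the heat equation there, vanishes at $t=s$, and is at most $\alpha$. Letting $s\to-\infty$ gives $u\ge\alpha$ everywhere. This contradicts $\inf u=0$ and proves the claim.

By (7), $m$ cannot cross the level $m_0$ downward. Hence $m<m_0$ and $m'\ge\sigma m$ on $(-\infty,t_0]$, and so $m(t)\le m_0e^{\sigma(t-t_0)}$ there. By (6), there is $A>0$ with
$$
u(t,x)\le Ae^{\sigma t+\kappa|x|}\qquad(t\le t_0,\ x\in\mathbb R). \tag{8}
$$

### Step 2. Decay in space

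Let
$$p(t,x)=Ae^{2\kappa L}\,e^{\sigma t-\sqrt\sigma|x|}.$$
This function solves the heat equation for $x\ne0$. By (8), $u\le p$ for $|x|\le L$ and $t\le t_0$. We show that, for some $t_1\le t_0$,
$$
u\le p\qquad\text{on }(-\infty,t_1]\times\mathbb R. \tag{9}
$$
The hypotheses are invariant under $x\mapsto-x$, so it suffices to treat $x\le-L$.

Put $\nu=\sigma/\kappa>c$ and fix $c'\in(c,\nu)$. Take $K$ from Lemma 3 with $\eta=1$. Then $D(z,h)\le K|U'(z)|$ for all $z$ and all $0<h\le\theta_0/2$. Let $h_0=\min\{\theta_0/2,(c'-c)/K\}$, and choose $t_1\le t_0$ so that $p\le h_0/2$ for $t\le t_1$.

Given $\delta\in(0,h_0/2)$, choose $r$ with $U(-r)\ge1-\delta$ and $Ae^{-\kappa r}\le\delta$. For $s<t_1$, define
$$
w(t,x)=U\big(x-\nu s-2r-c'(t-s)\big)+\delta+p(t,x)\qquad\text{on }[s,t_1]\times(-\infty,-L].
$$
By (3) with $h=\delta+p\le h_0$, we have $Nw\ge(c'-c-Kh_0)|U'|\ge0$. So $w$ is a supersolution of (1) on this set. It lies above $u$ on the parabolic boundary:

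* At $x=-L$, we have $w\ge p\ge u$.
* At $t=s$ with $x\le\nu s+r$, we have $w\ge U(-r)+\delta\ge1$.
* At $t=s$ with $\nu s+r\le x\le-L$, (8) gives $u\le Ae^{\sigma s-\kappa x}\le Ae^{-\kappa r}\le\delta\le w$.

Hence $u\le w$. Fix $(t,x)$ and let $s\to-\infty$. Since $c'<\nu$, the argument of $U$ tends to $+\infty$, and we get $u\le\delta+p$. Letting $\delta\to0$ proves (9).

By (9) and (4), $u(t,x)\le C_te^{-\sqrt\sigma|x|}$ for every $t\in\mathbb R$, so $u$ is bump-like. A transition front has infimum $0$ and is not bump-like, so none exists. This proves (i).

### Step 3. The locally linear case

Under the hypothesis of (ii), $\zeta e^{\lambda t}\psi$ solves (1) for $t\le0$. Continue it forward in time to an entire solution $u_*$. Then $0<u_*<1$ by the strong maximum principle, and $\inf u_*=0$. By (i), $u_*$ is bump-like.

Now let $u$ be any entire solution with $0<u<1$ and $\inf u=0$. Let $H=\partial_{xx}+a$, let $P$ be the orthogonal projection onto $\psi^\perp$ in $L^2(\mathbb R)$, and let $\lambda'<\lambda$ be the top of the spectrum of $H$ on $\psi^\perp$. Apply (9) with $\max\{c\kappa,\lambda'\}<\sigma<\lambda$. For all sufficiently negative $t$ it gives $\|u(t,\cdot)\|_2\le Ce^{\sigma t}$ and $u\le\zeta$, hence $u_t=Hu$. For such $t$ and all $s<t$,
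$$
\|Pu(t,\cdot)\|_2=\|e^{(t-s)H}Pu(s,\cdot)\|_2\le Ce^{\lambda'(t-s)+\sigma s}.
$$
The right side tends to $0$ as $s\to-\infty$. So $u(t,\cdot)$ is a multiple of $\psi$, and $u$ is a positive constant times $e^{\lambda t}\psi$ for all sufficiently negative $t$. By uniqueness for the Cauchy problem, $u$ is a time shift of $u_*$. ∎

## 4. Proof of Theorem 2

Apply fact 3 of Section 2 with $b=a$ if $a\not\equiv0$. If $a\equiv0$, apply it with any admissible $b$ such that $\max b<c^2$. In both cases $b\ge a$ and $0<\kappa<c$. Fix $\sigma$ with
$$\kappa^2<\sigma<c\kappa,$$
and put $\eta=\sigma-\kappa^2$ and $q(t,x)=e^{\sigma t}\psi(x)$. Then $q_t-q_{xx}=(b+\eta)q$. By (2), for each $\rho\in\mathbb R$,
$$
\sup_{x\ge ct-\rho}q(t,x)\le\min\big\{e^{\sigma t},\ Ce^{\kappa\rho}e^{-(c\kappa-\sigma)t}\big\}. \tag{10}
$$
The right side decays exponentially both as $t\to-\infty$ and as $t\to+\infty$.

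Define
$$
w_\pm=U(z_\pm)\pm q,\qquad z_\pm=x-ct\mp\arctan t,\qquad v=U(x-ct+2).
$$
The functions $v$ and $w_+$ increase in $t$. Also $v\le w_+$, because $|\arctan t|<2$.

### Step 1. The barriers work for large $|t|$

We claim that, for $T>0$ large enough:

* $w_+$ is a supersolution of (1) for $|t|\ge T$ and $x\in\mathbb R$;
* $w_-$ is a subsolution for $t\ge T$ and $x\ge L$, and $w_-(t,L)<0$ for $t\ge T$;
* $v$ is a subsolution for $t\le-T$ and $x\in\mathbb R$.

*The region $|x|\ge L$.* Here $f=f_0$, so $v$ is a solution. By (3),
$$
\pm Nw_\pm=\frac{|U'(z_\pm)|}{1+t^2}+\big(\eta-D(z_\pm,\pm q)\big)\,q. \tag{11}
$$
Take $R,K$ from Lemma 3 for this $\eta$. If $z_\pm\le-R$, then (11) is nonnegative by Lemma 3(a). If $z_\pm\ge-R$, then $x\ge ct-R-2$. For $|t|$ large, (10) then gives $q\le\theta_0/2$ and $Kq\le1/(1+t^2)$, so (11) is nonnegative by Lemma 3(b).

*The region $|x|\le L$.* We have
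$$
(\partial_t-\partial_{xx})w_+=\frac{|U'(z_+)|}{1+t^2}+f_0(U(z_+))+(b+\eta)q\ \ge\ (a+\eta)q.
$$
So for $w_+$ it suffices to check that $f(x,w_+)\le(a+\eta)q$.

For large positive $t$ we have $q>1$ on $[-L,L]$. Then $f(x,w_+)=0$, and also $w_-(t,L)<0$.

As $t\to-\infty$, we have $U(z_+)\le Ce^{c^2t}=o(q)$ uniformly on $[-L,L]$, since $\sigma<c^2$. Thus $w_+\to0$ and $w_+/q\to1$ uniformly there. For large negative $t$, (F3) now gives
$$f(x,w_+)\le(a+\tfrac\eta2)\,w_+\le(a+\eta)\,q.$$
For such $t$ we also have $v\le w_+\le\theta_0$, so $v_t-v_{xx}=f_0(v)=0\le f(x,v)$. This proves the claim.

### Step 2. An increasing entire solution

For integers $n>T$, let $u_n$ solve (1) for $t>-n$ with $u_n(-n,\cdot)=v(-n,\cdot)$. By Step 1, $v\le u_n\le w_+$ for $-n\le t\le-T$. For $0<\tau\le n-T$ this gives
$$u_n(-n+\tau,\cdot)\ge v(-n+\tau,\cdot)\ge u_n(-n,\cdot),$$
so $u_n$ is nondecreasing in $t$ by comparison. A subsequence converges locally uniformly to an entire solution $0\le u\le1$. This solution is nondecreasing in $t$ and satisfies
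$$
v\le u\le w_+\qquad\text{for }t\le-T. \tag{12}
$$

### Step 3. Ahead of the front

We skip the time interval $[-T,T]$ in $w_+$. We have $u(-T,\cdot)\le w_+(-T,\cdot)\le w_+(T,\cdot)$, and $w_+$ is a supersolution from time $T$ on. Since (1) is autonomous,
$$
u(t,x)\le w_+(t+2T,x)
$$
for $t\ge-T$. The same bound holds for $t\le-T$, by (12) and the monotonicity of $w_+$. Since $\sigma/c<\kappa$, (2) gives $q\le Ce^{-(\sigma/c)(x-ct)}$. Therefore
$$
u(t,x)\to0\quad\text{as }x-ct\to+\infty,\ \text{uniformly in }t. \tag{13}
$$

By (12), (13) and the strong maximum principle, $0<u<1$. Moreover, $u$ is strictly increasing in $t$. Otherwise the strong maximum principle would give $u(t+\tau,\cdot)=u(t,\cdot)$ for some $\tau>0$ and all sufficiently negative $t$. This is impossible, since $u>0$ and $u(t,x)\to0$ as $t\to-\infty$.

### Step 4. Behind the front

As $t\to\infty$, $u$ increases to a stationary solution. This limit is bounded and concave, because $f\ge0$, so it is constant. It lies above $v(-T,\cdot)$, so it equals $1$. Thus $u\to1$ locally uniformly as $t\to\infty$.

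The function $w_-(T,\cdot)$ is less than $1$. It is negative for large $x$, by (2) and $\kappa<c$. So there is $S\ge0$ with $u(T+S,\cdot)\ge w_-(T,\cdot)$ on $[L,\infty)$. Step 1 and comparison give
$$
u(t+S,x)\ge w_-(t,x)\qquad(t\ge T,\ x\ge L). \tag{14}
$$

Given $\mu\in(0,1)$, choose $\rho$ with $U(2-\rho)>1-\mu$. On the line $x=ct-\rho$ we have $v=U(2-\rho)$ and $w_-\ge U(2-\rho)-q$, and $q\to0$ along this line by (10). Use (12) and monotonicity for $x\to-\infty$, and (14) for $x\to+\infty$. We obtain
$$
u\Big(\frac{x+\rho}c+S,\ x\Big)>1-\mu
$$
for all $x$ outside a bounded interval. Since $u$ increases to $1$ locally uniformly, this holds for all $x$ once $S$ is replaced by a larger number $S_\mu$. By monotonicity, $u(t,x)>1-\mu$ whenever $x-ct\le-\rho-cS_\mu$. Hence
$$
u(t,x)\to1\quad\text{as }x-ct\to-\infty,\ \text{uniformly in }t. \tag{15}
$$

By (13) and (15), $u$ has the required limits as $x\to\pm\infty$. They also show that, for each $\mu\in(0,\frac12]$, the set $\{x:\mu\le u(t,x)\le1-\mu\}$ lies within a distance of $ct$ that is bounded independently of $t$. So $u$ is a transition front with $\sup_t|X(t)-ct|<\infty$, and its global mean speed is $c$. ∎

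## References

[AW] D. G. Aronson and H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[BNS] H. Berestycki, B. Nicolaenko and B. Scheurer, *Traveling wave solutions to combustion models and their singular limits*, SIAM J. Math. Anal. 16 (1985), 1207–1242.

[F] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.

[FM] P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977), 335–361.

[GLMW] C. Graham, T. S. Lim, A. Ma and D. Weber, *Existence and non-existence of transition fronts in mixed ignition-monostable media*, arXiv:1705.03563 (2017).

[HP] J. Húska and P. Poláčik, *Exponential separation and principal Floquet bundles for linear parabolic equations on $\mathbb R^N$*, Discrete Contin. Dyn. Syst. 20 (2008), 81–113.

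[K] S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. 16 (1963), 305–330.

[LXZZ] X. Liang, L. Xu, Q. Zhou and T. Zhou, *An upper bound for the mean speed of transition fronts and unbounded front widths for Fisher KPP equations in almost periodic media*, arXiv:2609.30760 (2026).

[NRRZ] J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlatoš, *Existence and non-existence of Fisher-KPP transition fronts*, Arch. Ration. Mech. Anal. 203 (2012), 217–246; arXiv:1012.2392.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[VZ] E. S. Van Vleck and A. Zhang, *Transition fronts of Fisher-KPP equations in locally spatially inhomogeneous patchy environments I: Existence and non-existence*, arXiv:1910.03174 (2019).
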